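# Compactly supported dark vortex states of the nonlinear Maxwell equations

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the full time-harmonic Maxwell system in a homogeneous isotropic medium that is transparent for weak fields and whose permittivity vanishes at some intensity. A defocusing Kerr medium is an example. For every integer $m\neq0$ we construct piecewise regular vortex solutions of charge $m$ that vanish identically outside a bounded set. They have a nonzero magnetic field and a nonzero circular Poynting vector with zero divergence. The field is confined by a shell of zero permittivity which it creates itself. We also determine exactly which homogeneous Kerr media admit finite energy solutions with nonzero magnetic field. The broad-band regime in which such dark states were proposed earlier is not among them.

## 1. Introduction

A dark state is a localized electromagnetic field whose energy circulates without leaving the region of localization. Kovachev [1] proposed such states for a homogeneous Kerr medium, after writing the amplitude equations in a nonlinear Dirac form. His earlier vortex solutions [2] have infinite energy. In [1] he took the broad-band limit, in which the linear optical wave number vanishes, and gave an algebraically decaying profile with spin $\pm1/2$. We show in Section 3 that this profile does not satisfy the equations, and that no finite energy solution exists in that limit.

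The question is therefore whether a homogeneous medium can support a finite energy dark vortex at all. The closest rigorous results are the following (see [3] for a survey).

- For negative linear permittivity and focusing nonlinearity, Bartsch, Dohnal, Plum and Reichel [4] found finite energy solutions. These are real azimuthal fields, so their mean Poynting vector is zero. Related states in near-zero-index media were studied in [5].
- For positive permittivity, [4] obtains a nonzero magnetic field under additional inhomogeneity, for example a defocusing coefficient that grows at infinity.
- When the nonlinearity can cancel the linear permittivity, there are discontinuous gradient solutions [4, 6]. They have no magnetic field.
- Mederski [7] excluded classical finite energy solutions, under integrability assumptions, for constant nonnegative permittivity and focusing Kerr nonlinearity.

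To our knowledge, no stationary finite energy solution with nonzero magnetic field was known in a homogeneous transparent Kerr medium.

Our starting point is an observation of Silveirinha [8] and of Monticone and Alù [9]. A shell with zero permittivity screens a transverse magnetic mode of a dielectric ball if the magnetic field of the mode vanishes on the sphere. In those works, and in the nonlinear version [10], the shell is a separate material. Here the field itself must produce the shell, and both of its boundaries are unknown. The nonlinearity also destroys the transverse magnetic structure of a vortex mode, so the problem in the core is overdetermined. Overdetermined problems were used in a similar way for compactly supported Euler flows in [11].

In this paper we solve the core problem by deforming the ball, and we obtain the shell from an eikonal equation. The result is a dark vortex of any nonzero integer charge, with compact support.

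## 2. Maxwell's equations for media with intensity-dependent permittivity

For fields with time dependence $e^{-i\omega t}$, constant permeability $\mu>0$ and real permittivity $\varepsilon(|E|^2)$, Maxwell's equations are

$$\nabla\times E=\frac{i\omega\mu}{c}H,\qquad \nabla\times H=-\frac{i\omega}{c}\,\varepsilon(|E|^2)E. \tag{1}$$

Eliminating $H$ gives

$$\nabla\times\nabla\times E=\kappa(|E|^2)E\quad\text{in }\mathbb R^3,\qquad \kappa=\omega^2\mu\varepsilon/c^2. \tag{2}$$

A *weak solution* is a field $E:\mathbb R^3\to\mathbb C^3$ with $E,\nabla\times E\in L^2$ that satisfies (2) in the sense of distributions. The laws $\nabla\cdot(\varepsilon E)=0$ and $\nabla\cdot H=0$ then hold in all of space, and there are no free surface charges or currents. We do not use the approximation $\nabla\cdot E\approx0$ of [1].

For the Kerr law $\kappa(I)=a+bI$, a weak solution has *finite energy* if also $E\in L^4$. Equations (31)–(32) of [1] give this law with $a=\kappa_{mag}\kappa_{opt}$ and $b=\kappa_{mag}\gamma_1$.

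Let $r,\theta$ be the radius and the polar angle, and let $O_\alpha$ be the rotation about the $x_3$-axis. A scalar $f$ or a vector field $E$ has *charge* $m$ if

$$f(O_\alpha x)=e^{im\alpha}f(x),\qquad E(O_\alpha x)=e^{im\alpha}O_\alpha E(x). \tag{3}$$

Taking $\alpha=2\pi$ shows that a nonzero single-valued field must have integer charge. The mean Poynting vector, magnetic energy and Minkowski angular momentum are

$$S=\frac{c}{8\pi}\operatorname{Re}(E\times\bar H),\qquad W_H=\frac{\mu}{16\pi}\int|H|^2,\qquad L_3=\int\frac{\varepsilon\mu}{c^2}\,(x\times S)_3 .$$

**Theorem 1.** *Let $\kappa$ be continuous on $[0,\infty)$ and smooth near $0$. Suppose that $\kappa(0)>0$ and that $\kappa(I_*)=0$ for some $I_*>0$. Let $m\ne0$ and $N\ge2$ be integers. For every sufficiently small $\delta>0$, Eq. (2) has a bounded weak solution of charge $m$ with the following properties.*

*(i) There are functions $R_0(\theta)\le R_1(\theta)$, equal only at the poles, such that $E=H=0$ for $r>R_1$, while $H=0$ and $|E|^2=I_*$ in the shell $R_0<r<R_1$. The core $r<R_0$ is a $C^N$ domain, and $E$ is $C^N$ in it up to the boundary. The outer surface and the field in the shell are $C^N$ off the axis. The field $H$ is Lipschitz on $\mathbb R^3$.*

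*(ii) As $\delta\to0$, $R_0\to k/\sqrt{\kappa(0)}$, where $k$ is the first positive zero of the spherical Bessel function $j_{|m|}$. Moreover $R_1-R_0\asymp\delta\sin^{|m|}\theta$ and $W_H\asymp\delta^2$.*

*(iii) The Poynting vector is azimuthal and not identically zero, $\nabla\cdot S=0$, and $L_3=2mW_H/\omega$.*

The theorem covers the Kerr law with $a>0>b$. It also covers cubic–quintic laws $a+bI-b'I^2$ with $a,b'>0$, which may be focusing at low intensity.

**Theorem 2.** *Let $\kappa(I)=a+bI$ with $(a,b)\ne(0,0)$, and let $E$ be a finite energy weak solution. Then $E=0$ if $ab\ge0$. Also $E=0$ if $a>0>b$ and $E$ is locally Lipschitz.*

The second statement shows that the Kerr solutions of Theorem 1 cannot be replaced by smooth ones.

For constants $a<0<b$, Theorem 3 of [4] gives a nonzero divergence-free solution in $H^1$, whose curl is therefore nonzero. Combining this with Theorems 1 and 2 gives a complete criterion.

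**Corollary.** *A homogeneous Kerr medium admits a finite energy weak solution with $H\not\equiv0$ if and only if $ab<0$.*

## 3. Kerr media without finite energy solutions

The radial equation of [1] is $\varrho''+2\varrho'/r-2\varrho/r^2+\gamma\varrho^3=0$. With $\varrho=y(\ln r)/r$ it becomes

$$y''-y'-2y+\gamma y^3=0.$$

The proposed profile $y(t)=\operatorname{sech}(\sqrt2\,t)$ with $\gamma=4$ leaves the nonzero remainder $-y'$. In addition, the electric amplitude (65) of [1] is a gradient, so Faraday's law forces its magnetic field to vanish. Theorem 2 with $a=0$ shows that no other field can take its place.

**Proof of Theorem 2.** We extend the Pohozaev argument of [7] to weak solutions. Put

$$M=\nabla\times E,\qquad f(E)=(a+b|E|^2)E,\qquad U(E)=\tfrac a2|E|^2+\tfrac b4|E|^4.$$

By cutoff and mollification, (2) can be tested with any field in $L^2\cap L^4$ whose curl is in $L^2$. Testing with $E$ gives

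$$\|M\|_2^2=a\|E\|_2^2+b\|E\|_4^4. \tag{4}$$

This settles the case $a,b\le0$.

In the remaining cases we first show that $M\in H^1_{loc}$. If $E$ is locally Lipschitz, this follows from $\nabla\cdot M=0$ and $\nabla\times M=f(E)\in L^\infty_{loc}$.

Suppose instead that $a,b\ge0$. Let $A\in H^1$ be the divergence-free part of $E$, so that $\nabla\times A=M$. Write $\Delta_hg=g(\cdot+h)-g$ and $W=a+b(|E|^2+|E(\cdot+h)|^2)$. Pointwise,

$$\operatorname{Re}\Delta_hf\cdot\overline{\Delta_hE}\ge\tfrac12W|\Delta_hE|^2,\qquad |\Delta_hf|\le\tfrac32W|\Delta_hE|.$$

Test the difference of (2) and its translate with $\Delta_hE$ and with $\Delta_hA$. This gives

$$\tfrac12\int W|\Delta_hE|^2\le\|\Delta_hM\|_2^2\le\tfrac32\int W|\Delta_hE||\Delta_hA|.$$

The Cauchy–Schwarz, Hölder and Gagliardo–Nirenberg inequalities yield

$$\|\Delta_hM\|_2^2\le C\big(\|\Delta_hA\|_2^2+\|\Delta_hA\|_4^2\big)\le C\big(|h|^2+|h|^{1/2}\|\Delta_hM\|_2^{3/2}\big).$$

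Hence $\|\Delta_hM\|_2\le C|h|$ and $M\in H^1$.

Now take a real field $\xi\in C_c^\infty$ and set $\Phi_t=\mathrm{id}+t\xi$ and $E_t=D\Phi_t^T(E\circ\Phi_t)$. The curl of $E_t$ is

$$M_t=(\det D\Phi_t)\,D\Phi_t^{-1}(M\circ\Phi_t),$$

so $\|M_t-M\|_2=O(t)$. Let $\mathcal J(E)=\frac12\|M\|_2^2-\int U(E)$. Testing (2) with $E_t-E$ gives

$$\mathcal J(E_t)-\mathcal J(E)=\tfrac12\|M_t-M\|_2^2-\int\big[U(E_t)-U(E)-\operatorname{Re}f(E)\cdot\overline{(E_t-E)}\big].$$

The last integral is nonnegative when $a,b\ge0$, by convexity. It is $O(t^2)$ when $E$ is locally Lipschitz. In both cases $\mathcal J(E_t)\le\mathcal J(E)+Ct^2$ for small $t$ of either sign.

A change of variables shows that $t\mapsto\mathcal J(E_t)$ is differentiable. Its derivative at $0$ must vanish:

$$\int\Big[(\nabla\cdot\xi)\big(\tfrac12|M|^2+U\big)-\operatorname{Re}\big(\bar M\cdot D\xi\,M+\bar f\cdot D\xi^TE\big)\Big]=0.$$

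Take $\xi=x\chi(x/R)$ with a cutoff $\chi$, and let $R\to\infty$. We obtain $\|M\|_2^2+a\|E\|_2^2-\frac b2\|E\|_4^4=0$. Together with (4), this gives

$$\|M\|_2^2+3a\|E\|_2^2=0.$$

If $a>0$, then $E=0$. If $a=0$, then $M=0$, and (4) gives $E=0$. ∎

## 4. Complex representation of vortex fields near the axis

We now turn to Theorem 1. Complex conjugation changes the sign of the charge, so we assume $m\ge1$.

Put $w=x_1+ix_2$ and $\rho=|w|$. A vector field $v_-\nabla w+v_3e_3+v_+\nabla\bar w$ has charge $m$ exactly when $v_-,v_3,v_+$ have charges $m-1,m,m+1$. A smooth field of this kind vanishes to order $m-1$ on the axis. To find the shape of the core we will have to divide by $w^{m-1}$. The following spaces allow this without a loss of derivatives in the equations.

Let $\mathbb B$ be the unit ball and $\mathbb S$ its boundary. For integers $j\ge\nu\ge0$, let $V^j_\nu$ be the space of functions $g$ with

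$$\sum_{|\gamma|\le j}\big\|\rho^{(|\gamma|-j+\nu)_+}\partial^\gamma g\big\|_{L^2(\mathbb B)}^2<\infty .$$

Derivatives are taken off the axis; a line is removable for the usual Sobolev spaces. The definition and the Leibniz rule give the bounded inclusions

$$V^j_\nu\subset H^{j-\nu},\qquad w^\nu V^j_\nu\subset H^j,\qquad V^{j+1}_\nu\subset V^j_\nu,\qquad \partial_iV^{j+1}_\nu\subset V^j_\nu. \tag{5}$$

**Lemma 1.** *Let $f\in H^j(\mathbb B)$ have charge $n\ge\nu$.*

*(a) $\|f/w^\nu\|_{V^j_\nu}\le C\|f\|_{H^j}$.*

*(b) If $j\ge2\nu+4$, then $V^j_\nu$ is a Banach algebra, and $\|gf\|_{H^j}\le C\|g\|_{V^j_\nu}\|f\|_{H^j}$.*

**Proof.** (a) Extend $f$ to $H^j(\mathbb R^3)$ and project onto charge $n$. By density we may assume $f=w^nF(\tau,x_3)$, where $\tau=\rho^2$ and $F$ is smooth with compact support in $[0,\infty)\times\mathbb R$. Since $\partial_{\bar w}^p\partial_3^lf=w^{n+p}\partial_\tau^p\partial_3^lF$,

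$$\|\rho^{n+p}\partial_\tau^p\partial_3^lF\|_2\le C\|f\|_{H^j}\qquad(p+l\le j). \tag{6}$$

Hardy's inequality in the variable $\tau$ gives

$$\|\rho^tF\|_2\le2\|\rho^{t+2}\partial_\tau F\|_2\qquad(t\ge0). \tag{7}$$

Consider a derivative of $w^{n-\nu}F$ of order $d$ in $(x_1,x_2)$ and order $l$ in $x_3$, with $d+l\le j$. Up to a constant, it is bounded by a sum of terms

$$\rho^{n-\nu+d-2i}\,|\partial_\tau^{d-i}\partial_3^lF|,\qquad 0\le i\le d,\quad n-\nu+d-2i\ge0.$$

Multiply such a term by the weight $\rho^e$, where $e=(d+l-j+\nu)_+\le\nu$, and apply (7) $\nu-e+i$ times. The result is the left side of (6) with $p=d+\nu-e\le j-l$.

(b) In each Leibniz term of a product, one factor has at most $j/2$ derivatives. That factor is bounded, because $V^j_\nu\subset C^{j-\nu-2}(\overline{\mathbb B})$. The other factor is square integrable with the required weight. Finally, write $gf=w^\nu\big(g\cdot f/w^\nu\big)$ and use (a) and (5). ∎

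Let $\sigma_2,\sigma_3$ be the reflections that reverse $x_2$ and $x_3$. We call a scalar $f$ or a vector field $v$ *admissible* if it has charge $m$ and

$$f(\sigma_2x)=\overline{f(x)},\quad f(\sigma_3x)=-f(x);\qquad v(\sigma_2x)=\sigma_2\overline{v(x)},\quad v(\sigma_3x)=-\sigma_3v(x).$$

The operators $\nabla$, $\nabla\cdot$ and $\nabla\times\nabla\times$ preserve admissibility. We write $\mathcal X^j$ and $\mathcal X^j(\mathbb S)$ for the real Hilbert spaces of admissible scalars or vector fields of class $H^j$ on $\mathbb B$ and on $\mathbb S$. Admissible scalars on $\mathbb S$ are the real combinations of the spherical harmonics $Y_{l,m}$ with $l-m$ odd.

## 5. Stationary vortex solutions in the core

Put $\kappa_1(I)=\kappa(I_*I)/\kappa(0)$, so that $\kappa_1(0)=1$ and $\kappa_1(1)=0$. It suffices to solve

$$\nabla\times\nabla\times E=\lambda\,\kappa_1(|E|^2)E \tag{8}$$

for some $\lambda>0$, since $\sqrt{I_*}\,E\big(x\sqrt{\kappa(0)/\lambda}\big)$ then solves (2).

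Near $0$, the inverse of the map $E\mapsto\kappa_1(|E|^2)E$ has the form $D\mapsto G(|D|^2)D$. Here $G$ is smooth and $G(0)=1$. We look for a domain $\Omega$ and a field $v$ with

$$\nabla\times\big(G(\delta^2|\nabla\times v|^2)\nabla\times v\big)=\lambda v\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega. \tag{9}$$

The problem is overdetermined, because all three components of $v$ must vanish on the boundary.

Let $k$ be the first positive zero of $j_m$. First zeros increase with the order, so $j_l(k)>0$ for $l>m$. Define

$$J(r)=r^{-m}j_m(kr),\qquad \beta=-J'(1)=kj_{m+1}(k)>0,\qquad Z=we_3-x_3\nabla w,$$

$$v_0=Jw^{m-1}Z=\frac1{im}\,x\times\nabla(Jw^m).$$

The field $v_0$ is smooth, admissible, divergence-free and tangent to spheres. It solves (9) in $\mathbb B$ for $\delta=0$ and $\lambda=k^2$. The identity $\nabla\times(x\times\nabla F)=x\Delta F-\nabla(F+x\cdot\nabla F)$ gives

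$$i\nabla\times v_0=-\frac1m\Big(k^2Jw^mx+\nabla\big[((m+1)J+rJ')w^m\big]\Big),\qquad x\cdot(i\nabla\times v_0)=-(m+1)Jw^m. \tag{10}$$

Fix $s=2m+N+4$. We will add an auxiliary pressure to (9) and then choose the domain so that this pressure vanishes.

**Lemma 2.** *For all $(F,d,T)\in\mathcal X^{s-1}\times\mathcal X^s\times\mathcal X^{s+1/2}(\mathbb S)$ there is $(v,p,c_0)\in\mathcal X^{s+1}\times\mathcal X^s\times\mathbb R$ with*

$$\nabla\times\nabla\times v-k^2v+\nabla p-c_0v_0=F,\qquad\nabla\cdot v=d,\qquad v|_{\mathbb S}=T. \tag{11}$$

*If $F=0$, $d=0$ and $T$ is tangential, then the $Y_{l,m}$-coefficients of $p|_{\mathbb S}$ are*

$$p_l=-\frac{k\,j_l(k)}{l\,j_{l+1}(k)}\,(\operatorname{div}_{\mathbb S}T)_l. \tag{12}$$

**Proof.** We first derive (12). Under its hypotheses $p$ is harmonic, so $p=\sum_{l\ge m}p_lr^lY_{l,m}$. The field $v'=v-k^{-2}\nabla p$ is divergence-free and satisfies $(\Delta+k^2)v'=-c_0v_0$. Since $x\cdot v_0=0$, it follows that $(\Delta+k^2)(x\cdot v')=0$. Hence

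$$x\cdot v=\sum_{l\ge m}\big(\zeta_lj_l(kr)+k^{-2}l\,p_lr^l\big)Y_{l,m}.$$

On $\mathbb S$ we have $x\cdot v=0$, and $\nabla\cdot v=0$ gives $\partial_r(x\cdot v)=-\operatorname{div}_{\mathbb S}T$. Therefore

$$\zeta_lj_l(k)+k^{-2}l\,p_l=0,\qquad \zeta_lkj_l'(k)+k^{-2}l^2p_l=-(\operatorname{div}_{\mathbb S}T)_l.$$

The recurrence $kj_l'(k)-lj_l(k)=-kj_{l+1}(k)$ gives $\zeta_l=(\operatorname{div}_{\mathbb S}T)_l/(kj_{l+1}(k))$, and (12) follows.

For existence we use the classical Stokes theorem [12, Chapter IV]. It states that $(v,p)\mapsto(-\Delta v+\nabla p,\nabla\cdot v,v|_{\mathbb S})$ is an isomorphism from $H^{s+1}\times(H^s/\mathbb C)$ onto the triples in $H^{s-1}\times H^s\times H^{s+1/2}(\mathbb S)$ with $\int_{\mathbb B}d=\int_{\mathbb S}x\cdot T$.

For charge $m\ne0$ this compatibility condition is automatic, and constant pressures do not occur. By uniqueness, the isomorphism respects admissibility. Replacing $-\Delta v$ by $-\Delta v+\nabla(\nabla\cdot v)$ is an invertible change of the data, and the term $k^2v$ is compact. With the extra unknown $c_0$, the operator in (11) is thus Fredholm of index $1$. It is onto if its kernel is one-dimensional.

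Let $F=0$, $d=0$, $T=0$. Pairing (11) with $\bar v_0$ gives $c_0=0$. The formulas above give $p=0$ and $x\cdot v=0$. The function $x\cdot\nabla\times v$ solves the Helmholtz equation, has charge $m$ and vanishes on $\mathbb S$. It is therefore a multiple of $Jw^m$.

By (10), we can subtract a multiple of $v_0$ so that $x\cdot\nabla\times v=0$ as well. The remaining field is tangent to each sphere, with zero surface divergence and zero surface curl, so it vanishes. Hence the kernel is spanned by $(v_0,0,0)$. ∎

Next we deform the ball. Let $\mathcal U$ be the space of $u\in H^{s+1}(\mathbb B)$ of charge $m-1$ with $u(\sigma_2x)=\overline{u(x)}$ and $u(\sigma_3x)=u(x)$. By Lemma 1, the function

$$\psi=u/w^{m-1}\in V^{s+1}_{m-1}\subset C^{s-m}(\overline{\mathbb B})$$

is real, axisymmetric and even in $x_3$. For small $u$, the map $\Phi(x)=(1+\psi(x))x$ is a diffeomorphism of $\overline{\mathbb B}$ onto the closure of a domain $\Omega$. It commutes with $O_\alpha$, $\sigma_2$ and $\sigma_3$. By the chain rule, the gradient on $\Omega$ pulls back to

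$$\nabla_\psi=\frac1{1+\psi}\Big(\nabla-\frac{\nabla\psi}{1+\psi+x\cdot\nabla\psi}\;x\cdot\nabla\Big). \tag{13}$$

We apply $\nabla_\psi$ to Cartesian components and define

$$\mathcal F(v,p,u,\lambda;\delta^2)=\Big(\nabla_\psi\times\big(G(\delta^2|\nabla_\psi\times v|^2)\nabla_\psi\times v\big)+\nabla_\psi p-\lambda v,\ \ \nabla_\psi\cdot v,\ \ p|_{\mathbb S}\Big).$$

**Lemma 3.** *For small $\delta$, the equation $\mathcal F=0$ has a solution with $v|_{\mathbb S}=0$ and*

$$(v,p,u,\lambda)=(v_0,0,0,k^2)+O(\delta^2)\quad\text{in }\ \mathcal X^{s+1}\times\mathcal X^s\times\mathcal U\times\mathbb R.$$

*Moreover $p=0$, so that $v\circ\Phi^{-1}$ solves (9).*

**Proof.** *Smoothness.* By (5) and Lemma 1(b), the coefficients in (13) depend smoothly on $u$ in the algebras $V^s_{m-1}$ and $V^{s-1}_{m-1}$. The operators $\nabla$, $\nabla\cdot$, $\nabla\times$ and $x\cdot\nabla$ preserve the charge $m$. Hence these coefficients multiply only components of charge at least $m-1$, and Lemma 1(b) applies to every product. Composition with $G$ is smooth on the algebra $H^s$. Thus $\mathcal F$ is smooth near $(v_0,0,0,k^2;0)$, where it vanishes. It takes values in $\mathcal X^{s-1}\times\mathcal X^s\times\mathcal X^{s-1/2}(\mathbb S)$.

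*Linearization.* The derivative of (13) at $\psi=0$ in the direction $\dot\psi$ is

$$-\dot\psi\nabla-(\nabla\dot\psi)\,x\cdot\nabla=[\dot\psi\,x\cdot\nabla,\ \nabla].$$

Consequently, if $P$ has constant coefficients and $Pv_0=0$, the variation of the pulled-back expression $Pv_0$ is $-P(\dot\psi\,x\cdot\nabla v_0)$. The derivative of $\mathcal F$ at the base point is therefore

$$(\dot v,\dot p,\dot u,\dot\lambda)\mapsto\big(\nabla\times\nabla\times\tilde v-k^2\tilde v+\nabla\dot p-\dot\lambda v_0,\ \ \nabla\cdot\tilde v,\ \ \dot p|_{\mathbb S}\big),$$

where

$$\tilde v=\dot v-\dot\psi\,(x\cdot\nabla)v_0=\dot v-\dot u\,(rJ'+mJ)Z\in\mathcal X^{s+1}.$$

The condition $\dot v|_{\mathbb S}=0$ is equivalent to $\tilde v|_{\mathbb S}=\beta\dot uZ$.

*Surjectivity.* Lemma 2 with $T=0$ shows that any first two components are attained with $\dot u=0$. It remains to attain an arbitrary third component while the first two vanish. Solve (11) with $F=0$, $d=0$ and $T=\beta\dot uZ$.

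The field $Z$ is a complex combination of rotation fields, so $\operatorname{div}_{\mathbb S}(\dot uZ)=Z\cdot\nabla\dot u$. The operator $-Z\cdot\nabla=x_3(\partial_1+i\partial_2)-w\partial_3$ is the raising operator of angular momentum. It sends $Y_{l,m-1}$ to $\sqrt{(l-m+1)(l+m)}\,Y_{l,m}$. For $\dot u|_{\mathbb S}=\sum\dot u_lY_{l,m-1}$, formula (12) gives

$$\dot p_l=\beta\,\frac{k\,j_l(k)}{l\,j_{l+1}(k)}\sqrt{(l-m+1)(l+m)}\ \dot u_l,\qquad l=m+1,m+3,\dots \tag{14}$$

These are exactly the degrees that occur in $\mathcal X^{s-1/2}(\mathbb S)$. The degree $l=m$, for which the multiplier vanishes, is excluded by parity.

Every multiplier in (14) is positive. Since $j_l(k)\sim k^l/(2l+1)!!$, the multipliers are asymptotic to $2\beta l$. Thus any $\dot p|_{\mathbb S}\in\mathcal X^{s-1/2}(\mathbb S)$ is produced by some $\dot u|_{\mathbb S}\in H^{s+1/2}(\mathbb S)$, whose harmonic extension lies in $\mathcal U$. The derivative is onto.

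The implicit function theorem, applied on the orthogonal complement of the kernel, gives a solution that depends smoothly on $\delta^2$. Transport it to $\Omega$ and take the divergence of the first equation. Since $\nabla\cdot v=0$, we find $\Delta p=0$. Since $p=0$ on $\partial\Omega$, we conclude that $p=0$. ∎

From now on we regard $v$ as a field on $\Omega$ and set

$$E_c=i\delta\,G(\delta^2|\nabla\times v|^2)\,\nabla\times v .$$

Then $\kappa_1(|E_c|^2)E_c=i\delta\nabla\times v$ and $\nabla\times E_c=i\delta\lambda v$. So $E_c$ solves (8) in $\Omega$, and $\nabla\times E_c=0$ on $\partial\Omega$. It has charge $m$ and satisfies $E_c(\sigma_2x)=\sigma_2\overline{E_c(x)}$.

## 6. The zero permittivity shell and the solution in the whole space

Let $K=e_3\times x$ and $\varphi_0=K\cdot E_c/(im)$. Differentiating (3) at $\alpha=0$ gives $(K\cdot\nabla)E_c=imE_c+e_3\times E_c$. This is equivalent to

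$$im\,(E_c-\nabla\varphi_0)=(\nabla\times E_c)\times K. \tag{15}$$

In particular, $E_c=\nabla\varphi_0$ on $\partial\Omega$.

Write $\partial\Omega$ as $r=R_0(\theta)$. By the symmetries of $E_c$, on $\partial\Omega$ we have $\varphi_0=w^mq(\theta)$ with $q$ real. We regard $R_0$ and $q$ as $2\pi$-periodic functions of $\theta$ by restricting to a great circle through the poles.

We know that $E_c\circ\Phi=\delta\big(i\nabla\times v_0+O(\delta^2)\big)$ in $H^s$. Formula (10) and Lemma 1(a) with $\nu=m$ then give

$$R_0=1+O(\delta^2),\qquad q=\delta\big(\beta/m+O(\delta^2)\big)\qquad\text{in }C^{s-m-2}. \tag{16}$$

Thus $q>0$ for small $\delta>0$, including at the poles.

We continue $\varphi_0$ outward by a function $\varphi=w^mQ$ with $|\nabla\varphi|=1$, where $Q$ is real and axisymmetric, until $Q$ reaches zero. In terms of $Q$, the eikonal equation is

$$\big|\rho^m\nabla Q+m\rho^{m-1}Q\,e_\rho\big|^2+m^2\rho^{2m-2}Q^2=1. \tag{17}$$

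This equation degenerates on the axis. We remove the degeneracy by taking the radius as the unknown:

$$r=R(\theta,t),\qquad Q=q(\theta)-t.$$

Then $\nabla Q=R^{-1}q'e_\theta-(e_r-R^{-1}R_\theta e_\theta)/R_t$. With $\rho=R\sin\theta$ and $\eta=\rho^m/R_t$, Eq. (17) becomes

$$\Big|-\eta\Big(e_r-\frac{R_\theta}{R}e_\theta\Big)+\frac{\rho^mq'}{R}e_\theta+m\rho^{m-1}Q\,e_\rho\Big|^2+m^2\rho^{2m-2}Q^2=1, \tag{18}$$

where $e_\rho=\sin\theta\,e_r+\cos\theta\,e_\theta$.

At $R=1$ and $R_\theta=Q=q'=0$, Eq. (18) reads $\eta^2=1$ for every $\theta$. Near these values it therefore has a root $\eta(\theta,R,R_\theta,Q,q')$ close to $1$, which is smooth and periodic in $\theta$. We arrive at a regular first-order Cauchy problem on the circle:

$$R_t=\frac{(R\sin\theta)^m}{\eta\big(\theta,R,R_\theta,q(\theta)-t,q'(\theta)\big)},\qquad R(\theta,0)=R_0(\theta). \tag{19}$$

By (16), the right side and the initial data are bounded in $C^{s-m-3}$, uniformly in $\delta$. The method of characteristics [13, Section 3.2] gives a solution on an interval $|t|\le t_0$ independent of $\delta$. This solution is bounded in $C^{s-m-4}\subset C^{N+1}$.

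For small $\delta$ the interval contains $0\le t\le q(\theta)$. On this range $R-1$, $R_\theta$ and $\eta-1$ are $O(\delta)$, and $R_t>0$ for $0<\theta<\pi$. Hence $(\theta,t)$ are coordinates on the meridional section of the shell

$$\Sigma=\{R_0(\theta)<r<R_1(\theta)\},\qquad R_1(\theta)=R(\theta,q(\theta)).$$

Integrating (19) gives

$$R_1-R_0=\frac{\beta\delta}{m}\sin^m\theta\,\big(1+O(\delta)\big). \tag{20}$$

By construction, $|\nabla\varphi|=1$ in $\Sigma$, $\varphi=\varphi_0$ on the inner surface, and $\varphi=0$ on the outer surface.

Extend $\varphi$ by $\varphi_0$ in $\Omega$ and by zero outside the shell. The extension is continuous, also at the poles, since $|\varphi|\le C\rho^m$. Off the axis it is piecewise $C^1$ with uniformly bounded gradient. It is therefore Lipschitz on $\mathbb R^3$. Define

$$E=\nabla\varphi+\mathbf 1_\Omega\,(E_c-\nabla\varphi_0)=\begin{cases}E_c&\text{in }\Omega,\\ \nabla\varphi&\text{in }\Sigma,\\ 0&\text{elsewhere.}\end{cases} \tag{21}$$

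By (15), $E_c-\nabla\varphi_0$ vanishes on $\partial\Omega$, so taking the curl produces no surface term:

$$\nabla\times E=\mathbf 1_\Omega\nabla\times E_c=i\delta\lambda\,\mathbf 1_\Omega v.$$

This field also vanishes on $\partial\Omega$. It is Lipschitz on $\mathbb R^3$, and a second curl again produces no surface term:

$$\nabla\times\nabla\times E=\lambda\,\mathbf 1_\Omega\,\kappa_1(|E_c|^2)E_c=\lambda\,\kappa_1(|E|^2)E.$$

The last equality holds because $\kappa_1(1)=0$ in $\Sigma$ and $E=0$ outside. Thus (21) is a bounded weak solution of (8) with charge $m$. After rescaling, Lemma 3, (16) and (20) give parts (i) and (ii) of Theorem 1.

## 7. Poynting vector, flow of energy and angular momentum

We return to the original units and keep the names $\Omega$ and $\varphi_0$. By (1),

$$S=\frac{c^2}{8\pi\omega\mu}\operatorname{Im}(\bar E\times\nabla\times E).$$

This field is Lipschitz, axisymmetric and zero outside $\Omega$. In the core, the relation $E(\sigma_2x)=\sigma_2\overline{E(x)}$ gives $S(\sigma_2x)=-\sigma_2S(x)$. On the plane $x_2=0$, $S$ is therefore parallel to $e_2$. By axial symmetry $S$ is azimuthal everywhere, and so $\nabla\cdot S=0$. The energy flows along circles about the axis.

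Since $(x\times S)_3=K\cdot S$, identity (15) gives

$$L_3=\frac1{8\pi\omega}\operatorname{Im}\int_\Omega\varepsilon\bar E\cdot\big((\nabla\times E)\times K\big)=\frac{m}{8\pi\omega}\operatorname{Re}\int_\Omega\varepsilon\bar E\cdot(E-\nabla\varphi_0).$$

The term with $\nabla\varphi_0$ integrates to zero, because $\varepsilon E$ is a multiple of $\nabla\times H$ and $H=0$ on $\partial\Omega$. Testing (2) with $E$ gives $\int\varepsilon|E|^2=\mu\int|H|^2$. Hence

$$L_3=\frac{2m}{\omega}\,W_H\ne0.$$

In particular $S\not\equiv0$. This proves (iii) and completes the proof of Theorem 1. ∎

Solutions with disjoint supports can be added, so these states do not interact. Each has zero total momentum, so its angular momentum does not depend on the origin. For example, three translates of a state with $m=1$, together with one translate of its conjugate, form an exact solution with $\omega L_3/(2W_H)=1/2$. A half-integer ratio can thus occur for a compound state, although the charge in (3) is always an integer.

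## Conclusion

Finite energy dark vortices do not exist when the linear permittivity of a Kerr medium vanishes. They do exist when the linear permittivity is positive and the nonlinearity cancels it at a finite intensity. In that case the full vector Maxwell system has a family of them for every nonzero integer charge. Their fields are exactly zero outside a bounded region, and their energy circulates inside a self-induced shell of zero permittivity. For the Kerr law, finite energy solutions with a magnetic field exist precisely when the linear and nonlinear coefficients have opposite signs.

These results concern the local, lossless, monochromatic model (1). The normal component of the electric field jumps at the two surfaces of the shell, as Maxwell's interface conditions permit, and Theorem 2 rules out Lipschitz solutions in the defocusing Kerr case. We have not studied stability or the effect of spatial dispersion. The existence of vortices in the Kerr case $a<0<b$ is also not settled here.
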